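\documentstyle[12pt]{article}
\begin{document}

\begin{center}
{\large\bf A POINCAR\'E--BIRKHOFF--WITT THEOREM\\
FOR POINTED HOPF ALGEBRAS\\ OVER NILPOTENT GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\it We prove that over an algebraically closed field every
pointed Hopf algebra with a nilpotent group of group-like elements has a set
of PBW generators. Nothing is assumed about generators of the algebra, the
characteristic, or the adjoint action of the group. It suffices, more
generally, that every cyclic subgroup be ascendant. The basis comes from a
chain of coideal subalgebras of the associated braided bialgebra, and we show
that this condition on the group is also necessary for such chains to exist
always. The proof applies Shirshov standard words repeatedly, to alphabets of
subspaces, while the acting group is made smaller.}\end{quote}

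\begin{center}
{\bf INTRODUCTION}
\end{center}

Let $H$ be a pointed Hopf algebra and $G$ its group of group-like elements.
We ask when $H$ has a basis of the form
$$ gz_1^{n_1}\cdots z_m^{n_m},\qquad g\in G,\quad z_1<\ldots<z_m,\quad
n_j<h(z_j). $$
Kharchenko [1, Thm.~2] constructed such a basis when $G$ is Abelian and $H$
is generated by $G$ and finitely many skew primitive semi-invariants. He also
showed how the heights $h(z)$ are governed by roots of unity. In [2] he
treated coideal subalgebras of these Hopf algebras.

The hypotheses have since been weakened several times. Ufer [3] admitted
triangular braidings in place of diagonal ones. Zhou, Shen, and Lu [6]
dispensed with primitive generators for connected graded Hopf algebras in
characteristic zero. The strongest result known to us is due to Zhou
[7, Thm.~A]. It gives a PBW basis for a pointed Hopf algebra, and for any pair
of its one-sided coideal subalgebras containing $G$, provided that $G$ is
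Abelian and one of the following holds: the field is algebraically closed and
the adjoint action of $G$ is locally finite; or $H$ is generated over $G$ by
semi-invariants.

Less is known for non-Abelian groups. Gra\~na and Heckenberger [4] factorized
the associated graded algebra of a Hopf algebra generated by group-like and
skew primitive elements. Their factors are braided Hopf algebras, and in
general no PBW basis results; see also [5, Sec.~4]. Explicit PBW bases have
been found for particular finite-dimensional Nichols algebras, as in [9].
Pointed Hopf algebras over nilpotent groups were studied, under finiteness
conditions, in [8].

Our main result, Theorem 2, removes both the commutativity of $G$ and the
local finiteness of its action. Over an algebraically closed field, {\it
every} pointed Hopf algebra with nilpotent $G$ has a PBW basis, and its finite
heights obey the same rule as in [1]. The theorem holds for all {\it Gruenberg
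groups}, that is, groups in which every cyclic subgroup is ascendant. This
class contains all nilpotent and all countable locally nilpotent groups, and
its finite members are the finite nilpotent groups; see [10, Sec.~12.2]. An
arbitrary field is allowed if each element of $G$ acts locally finitely with
eigenvalues in that field. Thus all Hopf algebras of [1] and [7, Thm.~A] are
covered. Theorem 3 shows that the structural part of Theorem 2 fails for every
group which is not a Gruenberg group.

We borrow several ideas. Standard words, skew commutators, and the one-sided
triangularity of the coproduct come from [1]. Letters which stand for
Yetter--Drinfeld modules, and the subquotient bialgebras attached to standard
words, come from [4]. Nonprimitive letters, the ordering of letters adapted to
a subalgebra, and filtrations by well-ordered monoids were used in [6, 7]. What
we add is the iteration of the construction. A subquotient supported on one
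conjugacy class can be decomposed again with respect to a smaller group, until
a single element $g$ is left. The eigenvectors of $g$ then give the usual
generators, while the part on which $g$ acts without torsion gives a free
algebra.

Two differences from the earlier results should be noted. We do not claim that
our generators are literally the hard super-letters of [1]. Also, they come
with one fixed order, whereas under the hypotheses of [7] any order may be
used.

In Sec.~1, we collect the facts on words and commutators. In Sec.~2, we
introduce layers and series, and show how a series yields a basis; there the
group and the field are arbitrary. Theorem 2 is proved in Sec.~3, and its
converse in Sec.~4. In Sec.~5, we apply the results to coideal subalgebras, to
dimensions, and to the Noetherian property.

\medskip
\begin{center}
{\bf 1. STANDARD WORDS AND SKEW COMMUTATORS}
\end{center}

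Let $X$ be a well-ordered alphabet. Give each letter a degree $d(x)\geq 1$,
and extend $d$ additively to words. We order words as in [1]. Namely, $u>v$ if
either $u$ is a proper beginning of $v$, or $u$ has the greater letter at the
first place where the two words differ. In the second case we say that the
inequality is {\it decided by a letter}; it then survives multiplication of
$u$ and $v$ on the right by arbitrary words. Every inequality survives
multiplication of both sides on the left by one word.

\smallskip
{\bf Definition 1.} A nonempty word is {\it standard} if it is greater than
each of its proper nonempty endings.

This is equivalent to Shirshov's definition [1, Lemma 2]. We shall use the
Chen--Fox--Lyndon theorem [11]: every word has a unique decomposition
$u_1\cdots u_m$ into standard words with $u_1\leq\ldots\leq u_m$.

\smallskip
{\bf LEMMA 1.} {\it {\rm (a)} If $v>w$ are standard, then $vw$ is standard and
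$v>vw>w$.

{\rm (b)} If $v'<v$ and $d(v')<d(v)$, then $v'<vw$ for every word $w$.

{\rm (c)} The words of degree at most $n$ form a well-ordered set.

{\rm (d)} Let $Y$ be an initial segment of $X$. The standard words in $Y$ are
smaller than all the other standard words.}

{\bf Proof.} (a) Clearly $v>vw$. If $v>w$ is decided by a letter, then $vw>w$.
Otherwise $w=vw'$ with $w>w'$, and $vw>vw'=w$. It follows that $vw$ exceeds all
endings of $w$. Any other proper ending has the form $v'w$ with $v'$ a proper
ending of $v$. The inequality $v>v'$ is decided by a letter, so $vw>v'w$.

(b) The word $v$ cannot be a beginning of $v'$, so $v>v'$ is decided by a
letter.

(c) Complete each word to length $n$ by a symbol $\infty$ greater than all
letters. This embeds our set in the lexicographic power $(X\cup\{\infty\})^n$.

(d) A standard word begins with its greatest letter. The lemma is proved.

\smallskip
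Fix a field ${\bf k}$ of characteristic $l\geq 0$ and a group $G$. From now on
$R=\bigoplus_{n\geq 0}R_n$, $R_0={\bf k}$, is a graded bialgebra in the
category of Yetter--Drinfeld modules over ${\bf k}[G]$; see [13]. Thus $R$ has
a second grading $R=\bigoplus_{g\in G}R^g$. The group acts by automorphisms of
the graded algebra and coalgebra, and $f\cdot R^g=R^{fgf^{-1}}$. The coproduct
preserves both gradings and is multiplicative for the product
$$ (a\otimes b)(c\otimes e)=a(g\cdot c)\otimes be,\qquad b\in R^g. $$
For $a\in R^+=\bigoplus_{n>0}R_n$ we have $\Delta(a)\in a\otimes 1+1\otimes
a+R^+\otimes R^+$. The components $R_n$ may be infinite-dimensional.

The words ``graded'' and ``homogeneous'' refer to both gradings, and
``degree'' refers to the first. The {\it support} ${\rm supp}\,V$ of a graded
subspace $V$ is the set of all $g$ with $V\cap R^g\neq 0$. A subspace is {\it
stable} under $g$ if $g$ maps it onto itself. If $K$ is a graded subalgebra,
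then $R\otimes K$ is a subalgebra of $R\otimes R$, even when $K$ is not stable
under $G$. We call $K$ a {\it coideal subalgebra} if, in addition,
$\Delta(K)\subseteq R\otimes K$. We write $K^+=K\cap R^+$, and $K\langle
V\rangle$ for the subalgebra generated by $K$ and $V$.

The skew commutator is the bilinear operation given by
\begin{equation}
[a,b]=ab-(g\cdot b)a,\qquad a\in R^g.
\end{equation}
It preserves both gradings and commutes with the action of $G$.

\smallskip
{\bf LEMMA 2.} {\it Let $a\in R^g$, $c\in R^f$, and $\Delta(c)=\sum c_1\otimes
c_2$. For all $b,e\in R$,}
\begin{equation}
[a,be]=[a,b]e+(g\cdot b)[a,e],
\end{equation}
\begin{equation}
[[a,c],b]=[a,[c,b]]+[a,f\cdot b]\,c-(g\cdot c)[a,b],
\end{equation}
\begin{equation}
(1\otimes a)\Delta(c)-\Delta(g\cdot c)(1\otimes a)=\sum g\cdot c_1\otimes
[a,c_2].
\end{equation}

{\bf Proof.} Expand by (1). Both sides of (2) equal $abe-(g\cdot b)(g\cdot
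e)a$. Both sides of (3) equal $acb-(g\cdot c)ab-(gf\cdot b)(ac-(g\cdot c)a)$.
Both sides of (4) equal $\sum g\cdot c_1\otimes(ac_2-(g\cdot c_2)a)$.

\medskip
\begin{center}
{\bf 2. DECOMPOSITION OF A BRAIDED BIALGEBRA INTO LAYERS}
\end{center}

{\bf Definition 2.} A {\it layer} of degree $d\geq 1$ is a pair $(B,V)$, where
$B$ is a coideal subalgebra and $V$ is a graded subspace of $R_d$, such that

(L1) $B$ and $V$ are stable under every element of ${\rm supp}\,V$;

(L2) $[V,B]\subseteq B$;

(L3) $\Delta(v)\in 1\otimes v+R\otimes B$ for all $v\in V$.

\noindent By (L3), $B\langle V\rangle$ is again a coideal subalgebra.

\smallskip
{\bf Definition 3.} A {\it series} from a coideal subalgebra $B$ to a
subalgebra $A$ is a totally ordered family of layers $(B_i,V_i)$, of degrees
$d_i$, such that

(S1) $B_i$ is generated by $B$ and all $V_j$ with $j<i$;

(S2) $A$ is generated by $B$ and all $V_i$;

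(S3) for each $n$, the set $I_n=\{i\mid d_i\leq n\}$ is well-ordered.

\smallskip
Series can be substituted into one another. If each layer $(B_i,V_i)$ of a
series is replaced by a series from $B_i$ to $B_i\langle V_i\rangle$ whose
layers have degrees $\geq d_i$, the result is a series with the same ends.
Indeed, (S1) and (S2) are clear, and an ordered sum of well-ordered sets over a
well-ordered index set is well-ordered.

The next lemma is our source of series. Let $N$ be a subgroup of $G$ and $B$ an
$N$-stable coideal subalgebra. Suppose that each letter $x\in X$ is assigned an
$N$-stable graded subspace $V_x\subseteq R_{d(x)}$, with support in $N$, so
that
\begin{equation}
[V_x,B]\subseteq B,\qquad \Delta(v)\in 1\otimes v+R\otimes B\langle V_y\mid
y<x\rangle\quad (v\in V_x).
\end{equation}
The sum of the spaces $V_x$ need not be direct. For a standard word $u$ of
length at least two, define recursively
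$$ V_u=\sum\,[V_v,V_w], $$
where the sum is over {\it all} decompositions $u=vw$ with $v>w$ standard. Each
$V_u$ is an $N$-stable graded subspace of $R_{d(u)}$ with support in $N$. For
every standard word $u$, put $K_u=B\langle V_w\mid w<u\rangle$, where $w$ runs
over standard words. The algebra $K_u$ is graded and $N$-stable. By
construction and Lemma 1(a),
\begin{equation}
[V_v,V_w]\subseteq V_{vw}\qquad\mbox{for all standard } v>w.
\end{equation}

{\bf LEMMA 3.} {\it The pairs $(K_u,V_u)$ form a series from $B$ to $B\langle
V_x\mid x\in X\rangle$. If $Y$ is an initial segment of $X$ and the words in
$Y$ are omitted, the remaining pairs form a series from $B\langle V_y\mid y\in
Y\rangle$ to the same algebra.}

{\bf Proof.} Consider the $N$-stable graded subalgebra
$$ L_u=B\langle V_w\mid w<u,\ d(w)<d(u)\rangle\subseteq K_u. $$
We prove by induction on the length of $u$ that
\begin{equation}
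[V_u,B]\subseteq L_u,\qquad \Delta(e)\in 1\otimes e+R\otimes L_u\quad (e\in
V_u).
\end{equation}
For a letter this follows from (5), because the right tensor factors of
$\Delta(e)-1\otimes e$ have degree less than that of $e$.

Let $u=vw$ with $v>w$ standard. We claim that
\begin{equation}
L_v,\quad L_w,\quad V_w,\quad [V_v,L_w]\quad\mbox{are contained in } L_u.
\end{equation}
For $L_v$ this is Lemma 1(b). For $L_w$ and $V_w$ it follows from $w<u$ and
$d(w)<d(u)$. By (2), the last inclusion need only be checked on generators of
$L_w$. The induction hypothesis gives $[V_v,B]\subseteq L_v\subseteq L_u$. If
$w'<w$ and $d(w')<d(w)$, then $[V_v,V_{w'}]\subseteq V_{vw'}$ by (6), where
$vw'<u$ and $d(vw')<d(u)$. This proves (8).

Take homogeneous $a\in V_v$ and $c\in V_w$, with $a\in R^g$. For $b\in B$,
formula (3) and the induction hypothesis give
$$ [[a,c],b]\in[V_v,L_w]+L_vV_w+V_wL_v\subseteq L_u. $$
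Next, the elements $\Delta(a)-1\otimes a$, $\Delta(c)$, and $\Delta(g\cdot c)$
lie in the subalgebra $R\otimes L_u$, by (8) and the induction hypothesis.
Hence, modulo $R\otimes L_u$,
$$ \Delta([a,c])\equiv(1\otimes a)\Delta(c)-\Delta(g\cdot c)(1\otimes a)=\sum
g\cdot c_1\otimes[a,c_2]\equiv 1\otimes[a,c]. $$
In the last step we used $\Delta(c)\in 1\otimes c+R\otimes L_w$ and (8). Thus
(7) holds.

By (7), each $K_u$ is a coideal subalgebra and (L3) is satisfied. Condition
(L1) is clear. For (L2), note that $[V_u,B]\subseteq K_u$, and that
$[V_u,V_w]\subseteq V_{uw}\subseteq K_u$ for $w<u$, since $uw<u$. Now apply
(2). Finally, $V_u$ lies in the subalgebra generated by the spaces $V_x$, where
$x$ occurs in $u$. So the assertions about series follow from Lemma 1(c),~(d).

\smallskip
We now describe a single layer. The first part of the next lemma is a version
of the subquotient construction of [4], and the second is the usual Hopf module
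argument.

\smallskip
{\bf LEMMA 4.} {\it Let $(B,V)$ be a layer of degree $d$ and $A=B\langle
V\rangle$. Then $J=B^+A=AB^+$ is an ideal of $A$. The algebra $Q=A/J$ is
generated by $Q_d=W=V/(V\cap B)$, and there is a homomorphism
$\Delta_Q:Q\rightarrow Q\otimes Q$, for the braided product, such that
$\Delta_Q(w)=w\otimes 1+1\otimes w$ for $w\in W$. Any family of homogeneous
elements of $A$ whose images form a basis for $Q$ is a basis for $A$ as a left
and as a right $B$-module.}

{\bf Proof.} For $v\in V\cap R^g$ and $b\in B$ we have
\begin{equation}
vb=(g\cdot b)v+[v,b],\qquad bv=v(g^{-1}\cdot b)-[v,g^{-1}\cdot b],
\end{equation}
and both commutators lie in $B^+$. Hence $B^+A$ and $AB^+$ both equal the ideal
generated by $B^+$. Since $A\cap R_d=(B\cap R_d)+V$ and $J\cap R_d=B\cap R_d$,
we obtain $Q_d=W$. Clearly $W$ generates $Q$.

Let $\pi:A\rightarrow Q$ be the projection. The map $\delta=({\rm
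id}\otimes\pi)\Delta:A\rightarrow R\otimes Q$ is a homomorphism, and
$$ \delta(b)=b\otimes 1\quad(b\in B),\qquad \delta(v)=v\otimes
1+1\otimes\pi(v)\quad(v\in V). $$
The spaces $A$ and $J$ are stable under the subgroup generated by ${\rm
supp}\,V$, and this subgroup contains the support of $Q$. Therefore $A\otimes
Q$ is a subalgebra containing $\delta(A)$, and $(\pi\otimes{\rm id})\delta$ is a
homomorphism. It annihilates $B^+$, so it induces $\Delta_Q$.

Let $\{m_s\}$ be a family as in the statement, with $m_s\in R^{g_s}$. From
$A=\sum{\bf k}m_s+J$, induction on the degree gives $A=\sum Bm_s=\sum m_sB$.
Suppose that $\sum b_sm_s=0$ is a nontrivial relation, and let $n$ be the
greatest degree of an $m_s$ with $b_s\neq 0$. The element
$\delta(m_s)-1\otimes\pi(m_s)$ has right tensor factors of degree less than
$\deg m_s$. Applying $\delta$ to the relation and taking the component in
$R\otimes Q_n$, we obtain
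$$ \sum_{\deg m_s=n}b_s\otimes\pi(m_s)=0, $$
a contradiction. A relation $\sum m_sb_s=0$ leads to the same equality with
$g_s\cdot b_s$ in place of $b_s$. The lemma is proved.

\smallskip
{\bf THEOREM 1.} {\it Let $(B_i,V_i)$ be a series from a $G$-stable coideal
subalgebra $B$ to $A$, and let $Q^{(i)}$ be the algebras of Lemma {\rm 4}. For
each $i$, choose a set $M_i$ of products of homogeneous elements of $V_i$ which
contains $1$ and maps bijectively onto a basis for $Q^{(i)}$. Then the products
\begin{equation}
m_1\cdots m_r,\qquad r\geq 0,\quad m_j\in M_{i_j}\setminus\{1\},\quad
i_1<\ldots<i_r,
\end{equation}
form a basis for $A$ as a left and as a right $B$-module.}

{\bf Proof.} Put $A_i=B_i\langle V_i\rangle$, and let $M_{<i}$ be the family of
products (10) with all indices less than $i$. Fix $n$ and consider only degrees
$\leq n$. In these degrees $B_i$ is the union of $B$ and the chain of all $A_j$
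with $j\in I_n$, $j<i$. Likewise $A$ is the union of $B$ and all $A_j$, $j\in
I_n$. By transfinite induction on $I_n$, it suffices to prove the following: if
$M_{<i}$ is a left and right $B$-basis for $B_i$ in degrees $\leq n$, then so
is $M_{<i}M_i$ for $A_i$.

On the left, this is immediate from Lemma 4. For the right side, put
$$ F_s=\sum_{j\leq s}B_iV_i^{\,j}=\bigoplus_{m\in M_i,\ \deg m\leq sd_i}B_im,
\qquad F_{-1}=0. $$
Let $m\in M_i\cap R^f$ have degree $sd_i$. Repeated use of (9) gives
$mb\equiv(f\cdot b)m$ modulo $F_{s-1}$, for all $b\in B_i$. Hence $F_s$ is a
right $B$-module, and $F_s/F_{s-1}$ is the direct sum of the right $B$-modules
$B_i\bar m$, in which $(c\bar m)b=c(f\cdot b)\bar m$. Since $f\cdot B=B$, the
family $M_{<i}\bar m$ is a right $B$-basis for $B_i\bar m$ in the degrees
considered. The theorem follows.

\medskip
\begin{center}
{\bf 3. BASIS FOR A POINTED HOPF ALGEBRA}
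\end{center}

Let $H$ be a pointed Hopf algebra with group of group-like elements $G$. Fix a
filtration ${\bf k}[G]=H_0\subseteq H_1\subseteq\ldots$ of $H$ as an algebra
and a coalgebra, for instance the coradical filtration. By Radford's theorem
[12], ${\rm gr}\,H=R\#{\bf k}[G]$, where $R$ is a bialgebra as in Sec.~1 on
which $G$ acts by conjugation; see also [13]. The {\it symbol} of $z\in
H_n\setminus H_{n-1}$ is its image $\bar z$ in $H_n/H_{n-1}$.

\smallskip
{\bf Definition 4.} A subgroup $N_0$ of a group $N$ is {\it ascendant in
$\alpha$ steps}, for an ordinal $\alpha$, if there are subgroups $N_\beta$,
$\beta\leq\alpha$, such that $N_\alpha=N$, each $N_\beta$ is normal in
$N_{\beta+1}$, and $N_\beta=\bigcup_{\gamma<\beta}N_\gamma$ for limit $\beta$.
Repetitions are allowed. A {\it Gruenberg group} is a group all of whose cyclic
subgroups are ascendant.

In a nilpotent group every subgroup is ascendant in finitely many steps.

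\smallskip
{\bf Definition 5.} A linear action of $G$ is {\it split} if either ${\bf k}$
is algebraically closed, or for each $g\in G$ every vector is annihilated by a
product of operators of the form $g-\lambda$, $\lambda\in{\bf k}$.

If conjugation on $H$ is split, then so is the action on $R$. Conjugation is
split, over any field, if $G$ is Abelian and $H$ is generated by $G$ and
semi-invariants, because $H$ is then spanned by common eigenvectors.

\smallskip
{\bf Definition 6.} A layer $(B,V)$ is {\it elementary} if $V\subseteq R^g$ for
a single element $g$, and $W=V/(V\cap B)$ is either one-dimensional (a {\it
line layer}) or torsion-free over the polynomial ring ${\bf k}[\xi]$, with
$\xi$ acting as $g$ (a {\it free layer}). The case $W=0$ is counted as free.

\smallskip
{\bf Definition 7.} Let $Z$ be a totally ordered subset of an algebra $D$, and
let each $z\in Z$ have a {\it height} $h(z)\in\{2,3,\ldots,\infty\}$. A word
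$z_1^{n_1}\cdots z_m^{n_m}$, $m\geq 0$, is {\it monotonic restricted} if
$z_1<\ldots<z_m$ and $0<n_j<h(z_j)$. We call $Z$ a set of {\it PBW generators}
of $D$ over a subalgebra $D'$ if these words form a basis for $D$ as a left and
as a right $D'$-module.

\smallskip
{\bf THEOREM 2.} {\it Let $H$ be a pointed Hopf algebra whose group $G$ of
group-like elements is nilpotent or, more generally, a Gruenberg group. Suppose
that the action of $G$ by conjugation is split; this is no restriction if ${\bf
k}$ is algebraically closed. Let $H'$ be a Hopf subalgebra containing $G$, and
put $R'=R\cap{\rm gr}\,H'$. Then:

{\rm (i)} There is a series of elementary layers from $R'$ to $R$.

{\rm (ii)} $H$ has a set $Z$ of PBW generators over $H'$ whose symbols are
homogeneous PBW generators of $R$ over $R'$. In particular, for $H'={\bf
k}[G]$, the products of elements of $G$ by monotonic restricted words in $Z$
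form a basis for $H$.

{\rm (iii)} Let $z\in Z$ have finite height $h$, and let $\bar z\in R_d\cap
R^g$. Then $g\cdot\bar z\equiv q\bar z$ modulo the subalgebra generated by $R'$
and the symbols of smaller generators, where $q$ is a root of unity of order
$t\geq 1$. Either $h=t$, or $l>0$ and $h=tl^r$ for some $r$. Modulo
$H_{hd-1}$, the power $z^h$ is a left $H'$-linear combination of monotonic
restricted words in generators $\leq z$.}

\smallskip
We prepare the proof by four lemmas. The first determines the algebra $Q$ of an
elementary layer.

\smallskip
{\bf LEMMA 5.} {\it {\rm (a)} For a line layer with $W={\bf k}w$ and $g\cdot
w=qw$, the algebra $Q$ is ${\bf k}[w]$ or ${\bf k}[w]/(w^h)$, $h\geq 2$. In the
second case $q$ has finite order $t$, and either $h=t$, or $l>0$ and $h=tl^r$.

{\rm (b)} For a free layer, $Q$ is the tensor algebra $T(W)$.}

{\bf Proof.} (a) The computation is that of [1, Lemma 13]. Let $h$ be least
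with $w^h=0$. Put $x=w\otimes 1$ and $y=1\otimes w$, so that $yx=qxy$ and
$(x+y)^h=\Delta_Q(w^h)=0$. The tensors $x^jy^{h-j}$, $0<j<h$, are linearly
independent. The coefficient at $xy^{h-1}$ gives $1+q+\ldots+q^{h-1}=0$, so $q$
has finite order $t$ and $h=ts$. The elements $x^t$ and $y^t$ commute, and
$(x+y)^t=x^t+y^t$ by the quantum binomial formula. Hence the ordinary binomial
coefficients ${s\choose j}$, $0<j<s$, vanish in ${\bf k}$. This means that
$s=1$, or $l>0$ and $s$ is a power of $l$.

(b) The kernel of the epimorphism $T(W)\rightarrow Q$ is graded and does not
meet ${\bf k}\oplus W$. Suppose that it is nonzero, and take a nonzero element
$p\in W^{\otimes n}$ of the kernel with $n$ least. Then $Q_d\otimes
Q_{(n-1)d}=W^{\otimes n}$. Taking this component of the coproduct of the image
of $p$, we obtain $\Phi(p)=0$, where
$$ \Phi(w_1\otimes\cdots\otimes w_n)=\sum_{j=1}^n(g^{j-1}\cdot w_j)\otimes
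w_1\otimes\cdots\otimes w_{j-1}\otimes w_{j+1}\otimes\cdots\otimes w_n. $$
The element $p$ lies in $W_0^{\otimes n}$ for a finitely generated ${\bf
k}[\xi]$-submodule $W_0$ of $W$. Being torsion-free, $W_0$ is free. Choose a
basis for it and grade $W_0$, and then $W_0^{\otimes n}$, by the degree in
$\xi$. The first summand of $\Phi$ is the identity, and the $j$th raises this
degree by $j-1$. Thus the lowest nonzero component of $p$ is also a component
of $\Phi(p)$, a contradiction. The lemma is proved.

\smallskip
In the next three lemmas, $G$ is a Gruenberg group whose action on $R$ is
split. A {\it resolution} of a layer $(B,V)$ of degree $d$ is a series from $B$
to $B\langle V\rangle$ in which all layers have degrees $\geq d$ and all layers
of degree $d$ are elementary.

Let $N$ be a subgroup which stabilizes $B$, and let $(V_x)$ be a well-ordered
family of $N$-stable graded subspaces of $V$ with supports in $N$. Conditions
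(5) follow from (L2) and (L3), so Lemma 3 applies. We call this {\it splitting}
with respect to $N$. In the resulting series the layers of degree $d$ are the
pairs $(K_x,V_x)$, and all other layers have degrees $\geq 2d$. Both $K_x$ and
$V_x$ are $N$-stable, and
\begin{equation}
K_x\cap R_d=(B\cap R_d)+\sum_{y<x}V_y.
\end{equation}
If $\sum V_x=V$ and every $(K_x,V_x)$ has a resolution, then substitution gives
a resolution of $(B,V)$.

\smallskip
{\bf LEMMA 6.} {\it A layer $(B,V)$ with $V\subseteq R^g$ has a resolution.}

{\bf Proof.} We may assume that $V\neq 0$. Construct an ascending chain of
$g$-stable subspaces of $V$, starting with $U_0=V\cap B$. If $g$ has an
eigenvector in $V/U_\alpha$, let $U_{\alpha+1}$ be the preimage of the line it
spans. The eigenvalue is nonzero, so $U_{\alpha+1}$ is $g$-stable. At limit
ordinals take unions. The process stops at some $U_\tau$ such that $V/U_\tau$
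has no eigenvectors. Since the action is split, a nonzero torsion element of
$V/U_\tau$ would produce an eigenvector. Hence $V/U_\tau$ is torsion-free.

Split $(B,V)$ with respect to $\langle g\rangle$, using the spaces
$V_\alpha=U_{\alpha+1}$ for $\alpha<\tau$ and $V_\tau=V$. By (11), $K_\alpha\cap
R_d=(B\cap R_d)+U_\alpha$. As $V\cap B\subseteq U_\alpha\subseteq V_\alpha$, it
follows that $V_\alpha\cap K_\alpha=U_\alpha$. So $(K_\alpha,V_\alpha)$ is a
line layer for $\alpha<\tau$, and a free layer for $\alpha=\tau$.

\smallskip
{\bf LEMMA 7.} {\it Every layer has a resolution.}

{\bf Proof.} For $C\subseteq G$, write $V[C]=\bigoplus_{f\in C}(V\cap R^f)$. We
first prove the following assertion by induction on the ordinal $\alpha$.

\smallskip
$(*)$ {\it Let a subgroup $N$ stabilize $B$ and $V$, and let ${\rm supp}\,V$ lie
in the conjugacy class $g^N$ of an element $g\in N$. If $\langle g\rangle$ is
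ascendant in $N$ in $\alpha$ steps, then the layer $(B,V)$ has a resolution.}

\smallskip
Let $\langle g\rangle=N_0\subseteq\ldots\subseteq N_\alpha=N$ be the chain of
Definition 4. For $\alpha=0$, apply Lemma 6.

Let $\alpha=\beta+1$. Then $g^N\subseteq N_\beta$, since $N_\beta$ is normal in
$N$. Split $(B,V)$ with respect to $N_\beta$, using the spaces $V[C]$, where
$C$ runs over the conjugacy classes of $N_\beta$ contained in $g^N$, in any
well-order. Each $C$ contains an element $g'=fgf^{-1}$ with $f\in N$. The chain
$fN_\gamma f^{-1}$, $\gamma\leq\beta$, joins $\langle g'\rangle$ to $N_\beta$.
So the induction hypothesis applies to every layer $(K_C,V[C])$.

Let $\alpha$ be a limit ordinal; this case is not needed for nilpotent groups.
For $\beta<\alpha$ put $P_\beta=\bigcup_{\gamma<\beta}N_\gamma$, with $P_0$
empty. The set $P_\beta$ is normalized by $N_\beta$. Apply Lemma 3 to $B$ and
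the group $N_\beta$, with the following alphabet. The least letter carries the
space $V[P_\beta]$. It is followed by letters carrying the spaces $V[C]$, where
$C$ runs over the conjugacy classes of $N_\beta$ contained in
$g^N\cap(N_\beta\setminus P_\beta)$. Omitting the least letter, we obtain a
series from $B\langle V[P_\beta]\rangle$ to $B\langle V[N_\beta]\rangle$. Since
$$ V[P_\beta]=\sum_{\gamma<\beta}V[N_\gamma],\qquad
V=\sum_{\beta<\alpha}V[N_\beta], $$
these series, placed one after another, form a series from $B$ to $B\langle
V\rangle$. All its layers have degrees $\geq d$, where $d$ is the degree of
$(B,V)$.

A layer of degree $d$ in this series has the form $(K_C,V[C])$, where $C$ is a
conjugacy class of some $N_\beta$, and both spaces are $N_\beta$-stable. Take
$g'=fgf^{-1}\in C$, with $f\in N_\gamma$, $\gamma<\alpha$. Put
$\eta=\max(\beta,\gamma)<\alpha$. The chain $N_\beta\cap fN_\varepsilon f^{-1}$,
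$\varepsilon\leq\eta$, begins with $\langle g'\rangle$ and ends with
$N_\beta\cap N_\eta=N_\beta$. So $\langle g'\rangle$ is ascendant in $N_\beta$
in $\eta$ steps, and the layer has a resolution by induction. Substitution
completes the proof of $(*)$.

Now let $(B,V)$ be any layer and let $N$ be generated by ${\rm supp}\,V$. Split
the layer with respect to $N$, using the spaces $V[C]$ for the conjugacy
classes $C$ of $N$. Every cyclic subgroup of $N$ is ascendant in $N$, as one
sees by intersecting with $N$ a chain which joins it to $G$. Hence $(*)$ applies
to all the layers $(K_C,V[C])$.

\smallskip
{\bf LEMMA 8.} {\it Let $T\subseteq S$ be $G$-stable coideal subalgebras of
$R$. There is a series of elementary layers from $T$ to $S$, and $S$ has
homogeneous PBW generators over $T$.}

{\bf Proof.} Take the alphabet $y_1<y_2<\ldots<x_1<x_2<\ldots$ with
$V_{y_n}=T\cap R_n$ and $V_{x_n}=S\cap R_n$. Conditions (5) hold for $B={\bf
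k}$ and $N=G$. Omitting the words in the letters $y_n$, we obtain from Lemma 3
a series $\Sigma_0$ from $T$ to $S$.

Given $\Sigma_m$, define $\Sigma_{m+1}$ by replacing each nonelementary layer
with a resolution. By induction, all nonelementary layers of $\Sigma_m$ have
degrees $>m$. An elementary layer is never replaced, and the relative order of
such layers never changes. Let $\Sigma$ be the ordered family of all elementary
layers which appear in this process. For $m\geq n$, the families $\Sigma$ and
$\Sigma_m$ have the same layers of degrees $\leq n$, while layers of greater
degree contribute nothing to the components of degrees $\leq n$. Thus (S1)--(S3)
for $\Sigma$ follow, degree by degree, from the same conditions for $\Sigma_m$
with $m$ large.

We now choose generators in each layer $(B_i,V_i)$ of $\Sigma$. In a line layer
take one element of $V_i\setminus B_i$. Its height is the number $h$ of Lemma
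5(a), or $\infty$ if $Q^{(i)}$ is a polynomial ring. In a free layer take a
well-ordered basis for a complement of $V_i\cap B_i$ in $V_i$. As generators
take all standard words in this basis, regarded as products in $R$, with their
usual order and with infinite heights. All generators are homogeneous.

By Lemma 5 and the Chen--Fox--Lyndon theorem, the monotonic restricted words in
the generators of the $i$th layer form a set $M_i$ as in Theorem 1. Order
generators from different layers according to the order of the layers. Then the
products (10) are precisely the monotonic restricted words. The lemma is
proved.

\smallskip
We shall use two standard facts about filtrations indexed by the nonnegative
integers or, more generally, by a well-ordered commutative monoid. First, with
the induced filtration, the associated graded space of a subbialgebra, or of a
left coideal subalgebra, is again of the same kind. To see this, compute
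coproducts in a basis adapted both to the filtration and to the subspace.
Second, if homogeneous elements are PBW generators of ${\rm gr}\,D$ over ${\rm
gr}\,D'$, then any elements of $D$ with these symbols are PBW generators of $D$
over $D'$; cf.\ [7, Sec.~1.1].

\smallskip
{\bf Proof of Theorem 2.} The subbialgebra ${\rm gr}\,H'$ contains $G$, so
${\rm gr}\,H'=R'\#{\bf k}[G]$, and $R'$ is a $G$-stable graded subbialgebra of
$R$. Lemma 8, with $T=R'$ and $S=R$, gives (i) and homogeneous PBW generators
of $R$ over $R'$.

Multiplication identifies ${\rm gr}\,H$ both with $R\otimes{\bf k}[G]$ and with
${\bf k}[G]\otimes R$, and the same is true for ${\rm gr}\,H'$ and $R'$. Hence
these elements are also PBW generators of ${\rm gr}\,H$ over ${\rm gr}\,H'$.
Lifting them to $H$ gives (ii).

A generator $z$ of finite height $h$ comes from a line layer $(B_i,V_i)$. By
Theorem 1, applied to the layers preceding this one, $B_i$ is spanned over $R'$
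by the monotonic restricted words in the symbols of the generators $<z$. The
assertions about $q$ and $h$ are therefore those of Lemma 5(a). By Lemma 4,
$\bar z^h\in\sum_{j<h}B_i\bar z^j$. Lifting this relation to $H$ gives the last
assertion of (iii). Theorem 2 is proved.

\medskip
\begin{center}
{\bf 4. THE CONDITION ON THE GROUP}
\end{center}

Let $G$ be any group. Denote by $E$ the Yetter--Drinfeld module with basis
$e_g$, $g\in G$, where $e_g$ has $G$-degree $g$ and $f\cdot e_g=e_{fgf^{-1}}$.
Let $R$ be its Nichols algebra, so that $R_1=E$. The Hopf algebra $H=R\#{\bf
k}[G]$ is pointed with group $G$, and is graded by its coradical filtration;
see [13].

\smallskip
{\bf THEOREM 3.} {\it If this algebra $R$ has a series of elementary layers
from ${\bf k}$ to $R$, then $G$ is a Gruenberg group. Consequently, over an
algebraically closed field, assertion {\rm (i)} of Theorem {\rm 2} holds for
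all pointed Hopf algebras with group $G$ if and only if $G$ is a Gruenberg
group. For finite $G$, it holds if and only if $G$ is nilpotent.}

{\bf Proof.} The layers of degree one form a well-ordered set. In each of them
$V_i$ is zero or one of the lines ${\bf k}e_g$, and by (S2) every such line
occurs. Let $i(g)$ be the least index with $V_i={\bf k}e_g$. Define a
well-order on $G$ by setting $f\prec g$ if $i(f)<i(g)$. The component of degree
one of $B_{i(g)}$ is spanned by the elements $e_f$ with $f\prec g$. By (L1),
\begin{equation}
g\,\{f\mid f\prec g\}\,g^{-1}=\{f\mid f\prec g\}\qquad\mbox{for all } g\in G.
\end{equation}

Enumerate a conjugacy class $C$ of $G$ by ordinals, $c_0\prec c_1\prec\ldots\,$.
Intersecting (12) with $C$, we see that $c_\beta$ normalizes the set
$\{c_\gamma\mid\gamma<\beta\}$. Thus the subgroups generated by these sets form
a chain in which each member is normal in the next, and the chain is continuous
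at limit ordinals. It passes through $\langle c_0\rangle$ and ends with the
normal subgroup $\langle C\rangle$. Hence $\langle c_0\rangle$ is ascendant in
$G$, and so are its conjugates. As $C$ was arbitrary, $G$ is a Gruenberg group.
The remaining assertions follow from Theorem 2.

\smallskip
{\bf Remark.} For finite $G$, condition (L1) need not be assumed in advance.
Suppose only that the same algebra $R$ has homogeneous PBW generators over
${\bf k}$ with the following property. For each generator $z$ of degree one,
the monotonic restricted words in generators $<z$ span a coideal subalgebra
$K$, and those in generators $\leq z$ span a subalgebra. Then $G$ is nilpotent.

Indeed, up to scalars the generators of degree one are the $e_g$, which defines
an order $\prec$ on $G$. For $z=e_g$ and $f\prec g$ we can write
$e_ge_f=b+ye_g+\lambda e_g^2$, with $b\in K\cap R_2$ and $y\in K\cap R_1$. Take
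the component of the coproduct in $R_1\otimes R_1$ and compare the coefficients
of $e_g$ in the right factor. We obtain $e_{gfg^{-1}}=y+2\lambda e_g$. As
$gfg^{-1}\neq g$, this forces $gfg^{-1}\prec g$. Since $G$ is finite, (12)
follows.

\smallskip
{\bf Example.} Even assertion (ii) of Theorem 2 fails for the metabelian group
$S_3$. In characteristic zero there is a Nichols algebra over $S_3$ of
dimension 12 whose first component is spanned by three elements of square zero,
with the three transpositions as $G$-degrees [14]. A set of homogeneous PBW
generators would contain multiples of these three elements, each of height 2.
The dimension, being the product of all heights, would then be divisible by 8.

\medskip
\begin{center}
{\bf 5. SOME COROLLARIES}
\end{center}

We first return to Abelian groups, and remove local finiteness from the
existence assertion of [7, Thm.~A] for arbitrary coideal subalgebras. In
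Corollary 1 the term ``coideal subalgebra'' has its ordinary meaning for Hopf
algebras, with no grading assumed.

\smallskip
{\bf COROLLARY 1.} {\it Let $H$ be a pointed Hopf algebra with Abelian group
$G$, and let conjugation be split (for example, let ${\bf k}$ be algebraically
closed). If $D'\subseteq D$ are left, or right, coideal subalgebras containing
$G$, then $D$ has PBW generators over $D'$.}

{\bf Proof.} Reversing the coproduct if necessary, we consider left coideals.
Passing to associated graded algebras, we may assume that $H=R\#{\bf k}[G]$.

Well-order the set of pairs $y=(n,g)$, $n\geq 1$, $g\in G$, so that
$(m,f)<(n,g)$ whenever $m<n$. The spaces $R_y=R_n\cap R^g$ are $G$-stable,
since $G$ is Abelian. Let $\Gamma$ be the free commutative monoid on these
pairs. Compare two of its elements by the multiplicity of the greatest pair
whose multiplicities in them differ. This is a well-order compatible with
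addition, and $y'+y''<y$ whenever $y',y''<y$.

Let $F_\gamma$ be the sum of all products $R_{y_1}\cdots R_{y_m}$ with
$y_1+\ldots+y_m\leq\gamma$. Since
$$ \Delta(R_y)\subseteq R_y\otimes 1+1\otimes R_y+\sum_{y',y''<y}R_{y'}\otimes
R_{y''}, $$
the $G$-stable graded subspaces $F_\gamma$ filter $R$ as an algebra and a
coalgebra. In the associated $\Gamma$-graded bialgebra $\widetilde R$, each
component $\widetilde R_\gamma$ has a single degree and a single $G$-degree
$g_\gamma$. Thus $\widetilde R$ is a bialgebra as in Sec.~1, with a split
action. The filtration $F_\gamma\#{\bf k}[G]$ of $H$ has associated graded
algebra $\widetilde R\#{\bf k}[G]$, in which $D$ gives rise to a
$\Gamma$-graded left coideal subalgebra $\widetilde D$ containing $G$.

Let $p$ be the projection onto ${\bf k}[G]$. For $a\in\widetilde R_\gamma f$,
$f\in G$, we have $(p\otimes{\rm id})\Delta(a)=g_\gamma f\otimes a$. As
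$\widetilde D$ is a left coideal, its $\gamma$-component is therefore the sum
of its intersections with the spaces $\widetilde R_\gamma f$. Hence $\widetilde
D=S\#{\bf k}[G]$, where $S=\widetilde D\cap\widetilde R$ is a graded $G$-stable
subalgebra. The coproduct of the biproduct maps $S$ into $(\widetilde R\#{\bf
k}[G])\otimes S$. Applying the counit of ${\bf k}[G]$ in the first factor, we
see that $S$ is a coideal subalgebra of $\widetilde R$. In the same way $D'$
gives $T\#{\bf k}[G]$ with $T\subseteq S$. Lemma 8 provides PBW generators of
$S$ over $T$. They are PBW generators of the corresponding smash products, and
we lift them through the two filtrations.

\smallskip
{\bf COROLLARY 2.} {\it Let $H$ be a finite-dimensional pointed Hopf algebra
with nilpotent group $G$, over any field. The Hilbert series of $R$ is a
product of polynomials $1+\xi^d+\ldots+\xi^{(h-1)d}$, where $h=t$ or $h=tl^r$
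for a divisor $t$ of the exponent of $G$. In particular, every prime divisor of
$\dim H$ divides $|G|$ or equals $l$.}

{\bf Proof.} Extend scalars to the algebraic closure, and apply Theorem 2 with
$H'={\bf k}[G]$. All heights are finite, and $\dim H=|G|\prod h(z)$. Each
scalar $q$ in (iii) is an eigenvalue of an element of $G$, so its order divides
the exponent of $G$.

\smallskip
In the last two corollaries, $H$ satisfies the hypotheses of Theorem 2 and $Z$
is the set of generators constructed there for $H'={\bf k}[G]$.

\smallskip
{\bf COROLLARY 3.} {\it Suppose that one of the following holds: each element
of $G$ acts locally finitely on $H$; the algebra $H$ has no free subalgebra of
rank two; the set $Z$ is finite. Then, for every $z\in Z$, the monotonic
restricted words in the symbols of generators $<z$, and of generators $\leq z$,
span coideal subalgebras of $R$. The second is a skew polynomial ring over the
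first, or a quotient of such a ring by one monic polynomial.}

{\bf Proof.} In a free layer with $W\neq 0$, the space $W$ is
infinite-dimensional and $g$ does not act locally finitely on it. Such a layer
gives infinitely many generators. By Lemma 5(b) it also gives two elements of
the same degree which generate a free subalgebra of $R$, and their lifts
generate a free subalgebra of $H$. So each of the three hypotheses implies that
every $z$ comes from a line layer $(B_i,V_i)$, with $V_i\subseteq R^g$, say.

By Theorem 1, the two spans are $B_i$ and $B_i\langle\bar z\rangle$. By (2) and
(L2), the map $b\mapsto[\bar z,b]$ is a skew derivation of $B_i$ with respect
to the automorphism $g$, and $\bar zb=(g\cdot b)\bar z+[\bar z,b]$. It remains
to recall that the powers $\bar z^j$, $j<h(z)$, form a basis for
$B_i\langle\bar z\rangle$ over $B_i$.

\smallskip
{\bf COROLLARY 4.} {\it If $Z$ is finite and $G$ is finitely generated and
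nilpotent, then $H$ is left and right Noetherian. If, in addition, $G$ is
torsion-free and all heights are infinite, then $H$ is a domain.}

{\bf Proof.} By Corollary 3, $R$ is obtained from ${\bf k}$ in finitely many
steps, each of which forms a skew polynomial ring with respect to an
automorphism and possibly takes a quotient. So $R$ is Noetherian. The group $G$
is polycyclic; hence $R\#{\bf k}[G]$ is Noetherian, and then so is $H$. For
these three steps see [15, Thms.~1.2.9, 1.5.12, 1.6.9]. Under the additional
hypotheses no quotients are taken, and $G$ has a finite subnormal series with
infinite cyclic factors. Then ${\rm gr}\,H$ is an iterated skew polynomial and
skew Laurent extension of ${\bf k}$. It is therefore a domain, and so is $H$.

\medskip
\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}

\item V. K. Kharchenko, ``A quantum analog of the Poincar\'e--Birkhoff--Witt
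theorem,'' {\it Algebra and Logic}, {\bf 38}, No. 4, 259--276 (1999).

\item V. K. Kharchenko, ``On right coideal subalgebras,'' arXiv:math/0702504.

\item S. Ufer, ``PBW bases for a class of braided Hopf algebras,'' {\it J.
Algebra}, {\bf 280}, 84--119 (2004).

\item M. Gra\~na and I. Heckenberger, ``On a factorization of graded Hopf
algebras using Lyndon words,'' arXiv:math/0608678.

\item I. Heckenberger and H.-J. Schneider, ``Root systems and Weyl groupoids
for Nichols algebras,'' arXiv:0807.0691.

\item G.-S. Zhou, Y. Shen, and D.-M. Lu, ``The structure of connected (graded)
Hopf algebras,'' arXiv:1904.01918.

\item G.-S. Zhou, ``Coideal subalgebras of pointed and connected Hopf
algebras,'' arXiv:2301.02139.

\item N. Andruskiewitsch, ``On pointed Hopf algebras over nilpotent groups,''
arXiv:2104.04789.

\item I. Angiono, S. Lentner, and G. Sanmarco, ``Pointed Hopf algebras over
non-abelian groups with non-simple standard braidings,'' arXiv:2206.10726.

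\item D. J. S. Robinson, {\it A Course in the Theory of Groups}, 2nd ed.,
Springer, New York (1996).

\item K. T. Chen, R. H. Fox, and R. C. Lyndon, ``Free differential calculus IV,
the quotient groups of the lower central series,'' {\it Ann. Math.}, {\bf 68},
81--95 (1958).

\item D. E. Radford, ``The structure of Hopf algebras with a projection,'' {\it
J. Algebra}, {\bf 92}, 322--347 (1985).

\item N. Andruskiewitsch and H.-J. Schneider, ``Pointed Hopf algebras,'' in
{\it New Directions in Hopf Algebras}, MSRI Publ., {\bf 43}, Cambridge Univ.
Press (2002), pp. 1--68.

\item A. Milinski and H.-J. Schneider, ``Pointed indecomposable Hopf algebras
over Coxeter groups,'' {\it Contemp. Math.}, {\bf 267}, 215--236 (2000).

\item J. C. McConnell and J. C. Robson, {\it Noncommutative Noetherian Rings},
Grad. Stud. Math., {\bf 30}, Am. Math. Soc., Providence, RI (2001).

\end{enumerate}
\end{document}
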